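\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{vojta}{Vojta's inequality}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\Qb}{{\overline{\mathbb Q}}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
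\newcommand{\cM}{{\mathcal M}}
\newcommand{\cY}{{\mathcal Y}}

\begin{document}

\title[A noncommutative Mordell-Lang theorem]
{Orbits of semigroups of rational functions, and a noncommutative
Mordell-Lang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming Vojta's inequality, whose proof was recently announced, we
describe all algebraic relations among orbits of nonspecial finitely
generated semigroups of rational functions over $\Qb$ and finitely
generated subgroups of semiabelian varieties. We deduce a dynamical
Mordell-Lang theorem for noncommuting maps, in every dimension, in which
finite automata take the place of arithmetic progressions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cF$ be a finite set of self-maps of a variety, and let $\cF^*$ be the
monoid of words in $\cF$. A word $w=f_1\cdots f_n$ acts as
$f_1\circ\dots\circ f_n$, and the orbit of a point $a$ is
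$\OO_\cF(a):=\{w(a):w\in\cF^*\}$. We ask which words carry $a$ into a given
subvariety.

By a \emph{family} we mean a nonempty finite set of rational functions in
$\Qb(X)$ of degree at least $2$. Such a function is \emph{special} if it is a
Latt\`es map, or is conjugate to $X^{\pm d}$ or to $\pm T_d$, where $T_d$ is a
Chebyshev polynomial. A family is \emph{nonspecial} if no composition of its
members is special. For instance, $\{X^2+1,X^2+2\}$ is nonspecial, because the
critical point $0$ has an infinite orbit under each composition.

\begin{thm}\label{regular}
Assume Vojta's inequality. Let $\cA$ be a finite set of maps
$(f_1,\dots,f_N)$ acting coordinatewise on $(\bP^1)^N$, each of which
satisfies $\deg f_1=\dots=\deg f_N$. Suppose that, for each $i$, the $i$-th
components of these maps form a nonspecial family. Then, for every point $a$
and every closed subset $V$ of $(\bP^1)^N$ over $\Qb$, the set
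\[
\{w\in\cA^*: w(a)\in V\}
\]
is a regular language; that is, it is recognized by a finite automaton.
\end{thm}

The hypothesis is the case of Vojta's main conjecture \cite{Vojta87} for
rational points and empty divisor; we state it in Section~\ref{previous}. A
proof of Vojta's conjecture was announced in December 2026 \cite{OpenAI}. We
have not checked that proof, so we keep the inequality as an explicit
hypothesis wherever it is used.

The model for such statements is the Mordell-Lang theorem of Faltings
\cite{Faltings94} and Vojta \cite{Vojta96}.

\begin{thm}\label{ML}
Let $G$ be a semiabelian variety over $\Qb$, and let $\Gamma\subset G(\Qb)$
be a finitely generated subgroup. An irreducible subvariety of $G$ in which
the points of $\Gamma$ are Zariski dense is a translate of a semiabelian
subvariety.
\end{thm}

The dynamical Mordell-Lang conjecture replaces $\Gamma$ by the orbit of one
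map. It predicts that the times at which the orbit visits a subvariety form a
finite union of arithmetic progressions, single points being allowed. These
sets are exactly the regular languages on one letter. Ghioca, Tucker and Zieve
\cite{GTZ1} stated a form of the conjecture for coordinatewise polynomial maps
and proved it for lines in the plane. They also showed that nonlinear
polynomials whose orbits meet infinitely often share an iterate
\cite{GTZ1,GTZ2}. That theorem was extended to tame rational functions by
Pakovich \cite{Pakovich}, and recently to all rational functions
\cite{orbits}. The conjecture is known for \'etale maps \cite{BGT} and for
polynomial maps of $\A^2$ \cite{Xie}; see \cite{XYZ,Zhang} for recent work on
coordinatewise maps.

The orbit of one map is far smaller than a finitely generated group, and
semigroup orbits are the closer analogue. Indeed, by descent, $\Gamma$ is a
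finite union of orbits under finitely many maps
$\gamma\mapsto2\gamma+c$. This observation underlies Rastegar's Mordell-Lang
conjecture for self-similar sets \cite{Rastegar}. Mello \cite{Mello} has
studied orbits of polynomial semigroups on lines in the plane. We know of no
result in the literature for subvarieties of higher dimension outside the
setting of algebraic groups.

Neither of the usual methods applies. The proofs of Theorem~\ref{ML} need a
group law. The $p$-adic method of \cite{BGT} places an orbit on finitely many
analytic arcs, on which a nonzero function has finitely many zeros; but the
orbit of a semigroup can be dense in a $p$-adic open set.

Our main result treats semigroup orbits and finitely generated groups
together, with no condition relating the degrees. In the next two theorems,
$\cF_1,\dots,\cF_N$ are nonspecial families, $a_1,\dots,a_N\in\bP^1(\Qb)$,
and $G$ and $\Gamma$ are as in Theorem~\ref{ML}.

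\begin{thm}\label{structure}
Assume Vojta's inequality. Let $V\subset(\bP^1)^N\times G$ be an irreducible
subvariety in which the points of
\[
\OO_{\cF_1}(a_1)\times\dots\times\OO_{\cF_N}(a_N)\times\Gamma
\]
are Zariski dense. Then there is a partition
$\{1,\dots,N\}=I_0\sqcup\dots\sqcup I_r$, with $I_0$ possibly empty, such that
\[
V=\{p\}\times C_1\times\dots\times C_r\times W.
\]
Here $p\in(\bP^1)^{I_0}$, each $C_s\subset(\bP^1)^{I_s}$ is a curve on which
no coordinate is constant, and $W$ is a translate of a semiabelian subvariety
of $G$.
\end{thm}

Thus every relation among the orbits comes from relations between two of them,
and no relation links the orbits to $\Gamma$. Medvedev and Scanlon \cite{MS}
found the same product shape for subvarieties that are invariant under a
coordinatewise map. Here no invariance is assumed.

We can also describe the solutions themselves. The \emph{rational subsets} of
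a monoid are those obtained from finite sets by finite unions, products, and
passage to generated submonoids. Equivalently, they are the sets accepted by
finite automata whose edges are labelled by elements of the monoid
\cite{Sakarovitch}.

\begin{thm}\label{rational}
Assume Vojta's inequality. For every closed subset
$V\subset(\bP^1)^N\times G$, the set
\[
\{(w_1,\dots,w_N,\gamma):(w_1(a_1),\dots,w_N(a_N),\gamma)\in V\}
\]
is a rational subset of $\cF_1^*\times\dots\times\cF_N^*\times\Gamma$.
If $G$ is trivial and $\dim V\le1$, this holds without Vojta's inequality.
\end{thm}

Some hypothesis on the maps is needed. The orbit of $2$ under $\{X^2,2X^2\}$
consists of all positive powers of $2$, so the surface $XY=Z$ would violate
Theorem~\ref{structure}. In Theorem~\ref{regular} the degrees must be matched.
To see this, take the two maps $(f,f\circ f)$ and $(f\circ f,f)$, and a point
$b$ with infinite orbit under $f$. A word carries $(b,b)$ into the diagonal
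exactly when it uses both letters equally often, and this language is not
regular.

We record two consequences. The first shows, for example, that a nonspecial
orbit contains only finitely many terms of a simple linear recurrence, and
only finitely many integers with a bounded number of nonzero digits.

\begin{cor}\label{units}
Assume Vojta's inequality. Let $\cF$ be a nonspecial family, let
$a\in\bP^1(\Qb)$, let $U\subset\Qb^*$ be a finitely generated group, and let
$r\ge1$. Then only finitely many elements of $\OO_\cF(a)$ are sums of $r$
elements of $U$.
\end{cor}

The second is the case of one map. We include it to show that our theorems
contain the conjecture of \cite{GTZ1} for nonlinear maps over $\Qb$.

\begin{cor}\label{cyclic}
Assume Vojta's inequality. The dynamical Mordell-Lang conjecture holds over
$\Qb$ for every map $(f_1,\dots,f_N)$ of $(\bP^1)^N$ with all $\deg f_i\ge2$.
\end{cor}

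We do not prove the conjecture for general endomorphisms, and we do not treat
transcendental maps or points.

Here is the idea of the proof of Theorem~\ref{structure}. A point far out in
an orbit has a long chain of rational preimages. Hence a generic sequence of
points of $V$ lifts to an infinite tower of covers of $V$. We regard a relation
among several coordinates as a curve in two of them, over a base given by the
others. High in the tower, the canonical class of the base has negligible
height. Vojta's inequality and the positivity of relative dualizing sheaves
then force all the curves in the tower to have genus at most one. We show
that, for nonspecial families, such a tower cannot vary with the base. So the
relation involves only two coordinates. Coordinates whose heights have smaller
order of magnitude are treated as constants and handled by induction. To
obtain the automata, we prove that only finitely many curves occur in a
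suitably chosen tower.

We keep track of heights in an ultrapower, as in the work of Robinson and
Roquette \cite{RR} and the theory of globally valued fields \cite{GVF}.
Applying a Diophantine theorem to all iterated preimages of a curve is the
method of \cite{GTZ1}, and the use of Vojta's conjecture for products of
orbits is suggested in \cite{CSTZ}. The passage from fibre products of small
genus to Galois closures of small genus, used in Lemma~\ref{symmetry}, follows
Pakovich \cite{Pakovich}.

Section~\ref{previous} collects the results we quote, and
Section~\ref{towers} studies towers of curves of genus at most one. In
Section~\ref{main} we prove Theorem~\ref{structure}, apart from one
proposition whose proof occupies Section~\ref{heights}. The automata are
constructed in Section~\ref{automata}. We end with some conjectures.

\begin{notation}
We write $h$ for the absolute logarithmic Weil height, $K_Y$ for the canonical
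class of a smooth variety $Y$, and $\overline F$ for an algebraic closure of a
field $F$. Genus means geometric genus. We identify a function field in one
variable over an algebraically closed field with its smooth projective curve.
A \emph{chain} for a family $\cF$ is a sequence $x_0,x_1,\dots$ of
transcendental elements of an extension of $\Qb$ such that
$x_{j-1}=f_j(x_j)$, with $f_j\in\cF$, for all $j\ge1$.
\end{notation}

\section{Previous results}\label{previous}

\subsection{Rational points}
We use Faltings' theorem \cite{Faltings83} that a curve with infinitely many
points over a number field has genus at most one. Our hypothesis is the
following statement \cite[Conj.~3.4.3]{Vojta87}.

\begin{vojta}
Let $Y$ be a smooth projective variety over a number field $K$, let $A$ be an
ample divisor on $Y$, and let $\epsilon>0$. Then there is a proper closed
subset $Z\subset Y$ such that
\[
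h_{K_Y}(y)\le\epsilon h_A(y)+O(1)\qquad\text{for }y\in(Y\setminus Z)(K).
\]
\end{vojta}

\subsection{Families of curves}
The next lemma is a form of Viehweg's theorem on fibrations by curves
\cite{Viehweg}. We need the sections to be independent of the base, so we give
the argument. A \emph{model} of a finitely generated extension of a field $k$
is a smooth projective $k$-variety with that function field.

\begin{lemma}\label{forms}
Let $k$ be a field of characteristic zero, let $F/k$ be finitely generated,
and let $C$ be a smooth projective geometrically connected curve over $F$ of
genus $g\ge2$. There are $m\ge1$ and $s_0,s_1\in H^0(C,\omega_C^{\otimes m})$,
with $s_1/s_0$ nonconstant on $C$, that have the following property. For every
finite extension $F'/F$, and every morphism of models $\pi:Y\to B$ inducing
$F'\subset F'(C)$, both $s_0$ and $s_1$ extend to global sections of
$m(K_Y-\pi^*K_B)$.
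\end{lemma}

\begin{proof}
Let $\overline U_g$ be the coarse space of the universal stable curve of genus
$g$ over $k$. A power of the relative dualizing sheaf descends to a line
bundle $\Psi$ on $\overline U_g$. This bundle is big on every subvariety not
contained in the boundary \cite[Thm.~0.4]{Keel}. Let $Z$ be the closure of the
image of $C$ in $\overline U_g$. The ratios of the sections of some power of
$\Psi|_Z$ generate $k(Z)$, so one such ratio is nonconstant on $C$. Let
$s_0,s_1$ be the pullbacks of the two sections. Any stable model of $C$ over a
discrete valuation ring containing $k$ maps to $Z$. Hence the $s_i$ are regular
pluricanonical forms on every such model.

We check regularity along a prime divisor $D\subset Y$. This is clear if $D$
dominates $B$. Otherwise $\ord_D$ restricts to a multiple of a divisorial
valuation of $F'$. Choose a model $B_1\to B$ on which this valuation is given
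by a divisor, with local ring $R$, and a model $Y_1\to Y$ which maps to $B_1$.
Since $K_{B_1/B}$ is effective, it is enough to prove that $s_i$ is a regular
section of $\omega_{\cC/R}^{\otimes m}$, where $\cC:=Y_1\times_{B_1}\Spec R$.

Let $R'$ be a discrete valuation ring dominating $R$, in a finite extension of
$F'$ over which $C$ has stable reduction. The stable model has canonical
singularities, so $s_i$ is regular on every regular model that dominates it.
In particular, $s_i$ is a regular pluricanonical form at the codimension one
points of the normalization of $\cC\otimes R'$. At those points the dualizing
sheaf of the normalization is a subsheaf of the pullback of $\omega_{\cC/R}$,
by duality. So $s_i$ has no pole on $\cC$.
\end{proof}

\subsection{Semiabelian varieties}
A semiabelian variety $G$ over $\Qb$ has a smooth projective compactification
$\overline G$, a $(\bP^1)^t$-bundle over its abelian quotient, whose boundary
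$\partial$ has normal crossings. Multiplication by $m\ge1$ extends to
$\overline G$ and satisfies $[m]^*\partial=m\partial$. The invariant $1$-forms
trivialize $\Omega^1_{\overline G}(\log\partial)$.

We need the following case of Kawamata's structure theorem
\cite[Thm.~27]{Kawamata}.

\begin{thm}\label{Kawamata}
Over an algebraically closed field of characteristic zero, let $X\to G$ be a
finite morphism from a normal variety to a semiabelian variety. If the
logarithmic Kodaira dimension of $X$ is not positive, then $X$ is isomorphic
to a semiabelian variety.
\end{thm}

Recall also that every morphism between semiabelian varieties is a
homomorphism followed by a translation.

\subsection{Special rational functions}
Write $e_u(z)$ for the local degree of $u$ at $z$. The special functions are
the self-coverings of Euclidean orbifolds \cite[\S4]{Milnor}:

\begin{lemma}\label{orbifold}
Let $u\in\Qb(X)$ have degree at least $2$. Suppose that
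$\nu:\bP^1(\Qb)\to\{1,2,\dots,\infty\}$ equals $1$ outside a finite set and
satisfies $\nu(u(z))=e_u(z)\nu(z)$ for all $z$. Then $u$ is special.
\end{lemma}

\section{Towers of curves}\label{towers}

This section is purely geometric. Let $E\supset\Qb$ be algebraically closed,
and let $\cM$ be an infinite algebraic extension of a function field in one
variable over $E$. The \emph{levels} of $\cM$ are the function fields in one
variable over $E$ which it contains. We call $\cM$ a \emph{tower} if every
level has genus at most one. A \emph{branch point} of a level is a point which
ramifies in some larger level. A tower is \emph{flat} if it has a level of
genus one, or a level of genus zero with at most two branch points. A chain in
a tower is always understood to have $x_0\notin E$.

We will repeatedly use the following case of the Riemann-Hurwitz formula. A
map of degree $m$ from a curve of genus at most one has total ramification at
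most $2m$.

\begin{lemma}\label{flat}
A flat tower contains no chain for a nonspecial family.
\end{lemma}

\begin{proof}
Let $(x_j)$ be a chain for $\cF$ in a flat tower, with $x_{j-1}=f_j(x_j)$.
There are a level $Y_0$ containing $x_0$ and a differential $\omega$ on $Y_0$
whose pullback to each level containing $Y_0$ has no zeros and at most simple
poles. Indeed, we may use a regular differential on a level of genus one, or
$dt/t$ on a level $E(t)$ branched only at $0$ and $\infty$.

Put $Y_j:=Y_0(x_j)$. The degrees $[Y_j:E(x_j)]$ do not increase with $j$.
After dropping some initial terms we may assume that they all equal $\delta$.
Define
\[
\theta_j:=N_{Y_j/E(x_j)}(\omega/dx_j)\,(dx_j)^\delta ,
\]
a rational $\delta$-fold differential on $\bP^1$. Since the degrees are
constant, $Y_{j-1}$ and $E(x_j)$ are linearly disjoint over $E(x_{j-1})$.
Hence $f_j^*\theta_{j-1}=\theta_j$. If $q$ runs over the points of $Y_j$ above
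$p\in\bP^1$, with ramification indices $e_q$, then
\[
\ord_p\theta_j=\sum_q(\ord_q\omega-e_q+1)\in[-\delta,0].
\]
These orders add up to $-2\delta$, so $\theta_j$ has at most $2\delta$ poles.

Fix $\ell$ with $2^\ell>2\delta$. Each pole of $\theta_j$ is a critical value
of $f_{j+1}\circ\dots\circ f_{j+\ell}$, since otherwise it would give at least
$2^\ell$ poles of $\theta_{j+\ell}$. So the poles lie in a finite subset of
$\bP^1(\Qb)$ independent of $j$. It follows that $\theta_i$ and $\theta_j$ have
the same divisor for some $i<j$. Put $u:=f_{i+1}\circ\dots\circ f_j$ and
$b(p):=1+\delta^{-1}\ord_p\theta_i\in[0,1]$. From $u^*\theta_i=\theta_j$ we
get
\[
b(z)=e_u(z)\,b(u(z)),
\]
and the same relation holds for the iterates of $u$.

If $b(p)>0$, the local degrees of these iterates above $p$ are at most
$1/b(p)$. So $p$ has infinitely many iterated preimages. One of them has
$b=1$, which shows that $1/b(p)$ is an integer. Now Lemma~\ref{orbifold},
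applied to $\nu=1/b$, shows that $u$ is special.
\end{proof}

The next lemma says that a tower containing two nonspecial chains has no
moduli.

\begin{lemma}\label{rigid}
Suppose that a tower over $E$ contains chains $(x_j)$ and $(y_j)$ for
nonspecial families. Then $x_0$ and $y_0$ are algebraically dependent over
$\Qb$.
\end{lemma}

\begin{proof}
We first claim that, for each level $Y$ containing $x_0$, the critical values
of $x_0:Y\to\bP^1$ lie in $\bP^1(\Qb)$. Let $\delta$ be the degree of this
map, and suppose it ramifies at a point $q$ with $x_0(q)\notin\bP^1(\Qb)$. The
extension $E(x_j)/E(x_0)$ is defined over $\Qb$, so it is unramified above
$x_0(q)$. Therefore $Y(x_j)$ has $[Y(x_j):Y]\ge2^j/\delta$ points above $q$,
and $x_j$ ramifies at each of them. But $x_j$ has degree at most $\delta$ on
$Y(x_j)$, so it ramifies at no more than $2\delta$ points. For large $j$ this
is a contradiction, which proves the claim.

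Now take $Y=E(x_0,y_0)$. By Lemma~\ref{flat}, $Y$ has genus zero and has three
distinct branch points $q_1,q_2,q_3$. Let $t$ be the coordinate on $Y$ taking
the values $0,1,\infty$ at these points. A cover of $\bP^1$ with algebraic
critical values is defined over $\Qb$, so $Y=E(s)$ for some $s$ with
$x_0\in\Qb(s)$. The claim, applied to larger levels, shows that
$x_0(q_i)\in\bP^1(\Qb)$. Hence $s(q_i)\in\bP^1(\Qb)$, and so $\Qb(s)=\Qb(t)$.
Thus $x_0\in\Qb(t)$. The same argument gives $y_0\in\Qb(t)$.
\end{proof}

The last lemma of this section is needed only in Section~\ref{automata}.

\begin{lemma}\label{symmetry}
Let $(z_i)$ be a chain for a nonspecial family whose members have degree at
most $d$. Let $L_1,L_2,\dots$ be finite extensions of $\Qb(z_0)$, in a fixed
algebraic closure containing the chain, whose degrees tend to infinity.
Suppose that, for each $i$, the field $L_n(z_i)$ has genus at most one for all
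large $n$. Then, for each $r$, we have $[L_n(z_r):L_n]\le\max(60,4d)$ for all
large $n$.
\end{lemma}

\begin{proof}
Suppose not. Passing to a subsequence, we may assume that the inequality fails
for one $r$ and all $n$. Let $N_i$ be the Galois closure of $\Qb(z_i)$ over
$\Qb(z_0)$. By a diagonal argument we may also assume that, for each $i$, the
image of the absolute Galois group of $L_n$ in $\Gal(N_i/\Qb(z_0))$ is
independent of $n$ for large $n$. Let $\Pi$ be the inverse limit of these
images, and let $T_i\subset N_i$ be the field generated over $\Qb$ by the
$\Pi$-orbit of $z_i$.

We show that $T_i$ has genus at most one. Put $D:=[\Qb(z_i):\Qb(z_0)]$. For
large $n$, the extension $L_n(z_i)/L_n$ has degree at most $D$ and is branched
at no more than $2D$ points. So its Galois closure $L_nT_i$ has genus bounded
in terms of $D$. On the other hand, $[L_nT_i:T_i]\to\infty$. The
Riemann-Hurwitz formula now rules out genus at least two.

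Thus $T:=\bigcup T_i$ is a tower on which $\Pi$ acts. By Lemma~\ref{flat}, all
its levels have genus zero. The group $\Pi$ acts on $T_r$ through a finite
group of order greater than $\max(60,4d)$, which must be cyclic or dihedral.
Replace $\Pi$ by a subgroup of index at most two. Then $T_r=\Qb(t)$, where
$\Pi$ multiplies $t$ by roots of unity forming a group of order greater than
$2d$.

We claim that for each $i\ge r$ we have $T_r(z_i)=\Qb(t^{1/m})$ for some $m$.
This holds for $i=r$. Suppose it holds for $Y:=T_r(z_i)$. Then $\Pi$ preserves
$Y$, and every point of $Y$ other than $0$ and $\infty$ has more than $2d$
images under $\Pi$. Let $\Delta$ be the set of points of $Y$ which ramify in
some level of $T$ of degree at most $d$ over $Y$. This set is $\Pi$-invariant.

Given finitely many points of $\Delta$, form the compositum of levels in which
they ramify, and let $M$ be its degree over $Y$. Each of the points has at
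most $M(1-1/d)$ preimages in the compositum. So each contributes at least
$M/d$ to a total ramification of at most $2M$. Hence $\#\Delta\le2d$, which
forces $\Delta\subset\{0,\infty\}$. In particular $Y(z_{i+1})/Y$ is branched
only at $0$ and $\infty$, and the claim follows.

So $\bigcup_iT_r(z_i)$ is a flat tower, contrary to Lemma~\ref{flat}.
\end{proof}

\section{The structure theorem}\label{main}

In this section we prove Theorem~\ref{structure}, using
Proposition~\ref{key}, which is proved in the next section.

Fix a nonprincipal ultrafilter on $\N$; limits of sequences are taken along
it. Consider the sequences of algebraic numbers all of whose terms lie in one
number field, which may depend on the sequence. Identifying sequences which
agree on a set in the ultrafilter, we obtain a field $\KK\supset\Qb$. All
composita will be formed in a fixed algebraic closure of $\KK$.

A \emph{scale} is a sequence $H=(H_n)$ of positive real numbers with limit
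$\infty$. Given a scale, put
\[
\|x\|:=\lim h(x_n)/H_n\in[0,\infty]\qquad\text{for }x=(x_n)\in\KK,
\]
and define
\[
\KK_H:=\{x:\|x\|<\infty\},\qquad k:=\{x:\|x\|=0\}.
\]
By the usual bounds for the heights of sums, products and roots,
$\Qb\subset k\subset\KK_H$ are fields which are algebraically closed in $\KK$.
In particular, $\KK$ is a regular extension of $k$.

Call $\gamma\in G(\KK)$ \emph{divisible} if $\gamma\in mG(\KK)$ for all
$m\ge1$. Call $\xi\in\KK$ \emph{deep} if it is the first term of a chain in
$\KK$ for a nonspecial family.

\begin{prop}\label{key}
Assume Vojta's inequality, and fix a scale $H$. Let $\gamma\in G(\KK_H)$ be
divisible, and let $\xi_1,\dots,\xi_s\in\KK_H$ be deep, where $s\ge0$.
\begin{enumerate}
\item[(a)] Put $F:=k(\gamma,\xi_1,\dots,\xi_s)$. If $L\subset\KK_H$ is a
finitely generated extension of $F$ of transcendence degree one, then
$L\overline F$ has genus at most one over $\overline F$.
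\item[(b)] Let $L\subset\KK$ be a finite extension of $k(\gamma)$, and let
$X_L$ be the normalization in $L$ of the closure of $\gamma$ in $G_k$. Then
$X_L$ is isomorphic over $\overline k$ to a semiabelian variety.
\end{enumerate}
\end{prop}

The group $G$ may be trivial here, so (a) applies to $F=k$.

\begin{prop}\label{independent}
Assume Vojta's inequality. Let $\gamma\in G(\KK)$ be divisible, and let
$\xi_1,\dots,\xi_s\in\KK$ be deep elements, any two of which are algebraically
independent over $\Qb$. Then $\xi_1,\dots,\xi_s$ are algebraically independent
over $\Qb(\gamma)$.
\end{prop}

\begin{proof}
We use induction on $s+\dim G$; we may assume $s\ge1$. Let
$(\xi_{i,j})_{j\ge0}$ be a chain witnessing that $\xi_i$ is deep. Choose
finitely many generators of the field $\Qb(\gamma,\xi_1,\dots,\xi_s)$, and let
$H_n$ be $1$ plus the sum of the heights of their $n$-th terms. Since
$\xi_1\notin\Qb$, Northcott's theorem shows that $H$ is a scale. The field
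$\Qb(\gamma,\xi_1,\dots,\xi_s)$ lies in $\KK_H$ but not in $k$.

\emph{Step 1. The $\xi_i$ outside $k$ are algebraically independent over
$k(\gamma)$.} Suppose not, and renumber so that $\xi_1,\dots,\xi_t$ is a
minimal dependent set of such elements.

First suppose $t\ge2$. Put $F:=k(\gamma,\xi_3,\dots,\xi_t)$. Then $\xi_1$ and
$\xi_2$ are each transcendental over $F$, and they are dependent over $F$. By
Proposition~\ref{key}(a), the field generated over $\overline F$ by all the
$\xi_{1,j}$ and $\xi_{2,j}$ is a tower. By Lemma~\ref{rigid}, $\xi_1$ and
$\xi_2$ are dependent over $\Qb$, a contradiction.

Now suppose $t=1$. The fields $L_j:=k(\gamma,\xi_{1,j})$ are finite over
$k(\gamma)$. By Proposition~\ref{key}(b), the map $X_{L_j}\to X_{L_0}$ becomes
an isogeny over $\overline k$, for a suitable choice of origins. So
$\overline kL_j/\overline kL_0$ is an abelian extension.

Let $P$ be the algebraic closure of $k(\xi_1)$ in $L_0$, and put
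$Y:=\overline kP$. Since $L_0/P$ is regular, $\overline kL_j$ is regular over
$Y(\xi_{1,j})$ for every $j$. Hence $Y(\xi_{1,j})/Y$ is also abelian. By
Proposition~\ref{key}(a) with $F=k$, the union of the fields $Y(\xi_{1,j})$ is
a tower over $\overline k$. If it has a level of genus one, it is flat.
Otherwise the Galois groups are finite abelian subgroups of
$\mathrm{PGL}_2(\overline k)$ of unbounded order, so they are cyclic for large
$j$. The covers $Y(\xi_{1,j})/Y$ are then branched at two points, and these are
the same for all large $j$ because the covers are nested. So the tower is flat
in either case, contrary to Lemma~\ref{flat}.

\emph{Step 2. The induction.} By Proposition~\ref{key}(b), the closure of
$\gamma$ in $G_k$ becomes over $\overline k$ a translate of a semiabelian
subvariety $A$. This subvariety is defined over $\Qb$, because its torsion
points are dense. The image $\gamma'$ of $\gamma$ in $G':=G/A$ is divisible.
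It is algebraic over $k$, so it lies in $G'(k)$. We have
\[
\trdeg_kk(\gamma)=\dim A\ge\trdeg_{\Qb(\gamma')}\Qb(\gamma).
\]

Let $I:=\{i:\xi_i\in k\}$. Since $\Qb(\gamma,\xi_1,\dots,\xi_s)\not\subset k$,
either $\#I<s$ or $\dim G'<\dim G$. By induction, the $\xi_i$ with $i\in I$
are independent over $\Qb(\gamma')$. Together with $\gamma'$ they generate a
subfield of $k$. Step 1 therefore gives
\begin{align*}
\trdeg_\Qb\Qb(\gamma,\xi_1,\dots,\xi_s)
&\ge\bigl(\trdeg_\Qb\Qb(\gamma')+\#I\bigr)+\bigl(\dim A+s-\#I\bigr)\\
&\ge\trdeg_\Qb\Qb(\gamma)+s,
\end{align*}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
All points of the product set in the theorem are defined over one number
field. The variety $V$ has only countably many closed subsets over $\Qb$. So
we can choose a sequence of points of the product set on $V$ which eventually
leaves each proper closed subset. This sequence defines a point
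$(\xi_1,\dots,\xi_N,\gamma)\in V(\KK)$ which is generic over $\Qb$.

For each $m$, the group $\Gamma/m\Gamma$ is finite, so
$\gamma\in G(\Qb)+mG(\KK)=mG(\KK)$. Thus $\gamma$ is divisible.

Suppose $\xi_i\notin\bP^1(\Qb)$, and write its $n$-th term as $w_n(a_i)$. The
lengths of the words $w_n$ tend to infinity. For each $j$, their first $j$
letters are constant on a set in the ultrafilter. Deleting these letters and
evaluating at $a_i$ gives an element $\xi_{i,j}\in\KK$. These elements form a
chain for $\cF_i$, so $\xi_i$ is deep.

Let $I_0$ consist of the $i$ with $\xi_i\in\bP^1(\Qb)$, and let $p$ be the
corresponding point. Divide the other indices into classes $I_1,\dots,I_r$
under pairwise algebraic dependence of the $\xi_i$ over $\Qb$. The closure of
$(\xi_i)_{i\in I_s}$ over $\Qb$ is a curve $C_s$. Let $W$ be the closure of
$\gamma$. Then $V\subset\{p\}\times C_1\times\dots\times C_r\times W$.
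Applying Proposition~\ref{independent} to one element of each class, we get
$\dim V\ge r+\dim W$. So the inclusion is an equality. Finally,
$W\cap\Gamma$ is dense in $W$, so Theorem~\ref{ML} applies to $W$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{units}]
Take $N=1$, $G=\bG_m^r$ and $\Gamma=U^r$. Consider the Zariski closure of the
set of $(x,u_1,\dots,u_r)\in\OO_\cF(a)\times\Gamma$ with
$x=u_1+\dots+u_r$. By Theorem~\ref{structure}, each component has the form
$\{p\}\times W$ or $\bP^1\times W$. The second form cannot lie in the graph of
a function. So only finitely many $x$ occur.
\end{proof}

\section{Proof of Proposition~\ref{key}}\label{heights}

Throughout this section we assume Vojta's inequality and fix a scale $H$.
Models are taken over $k$, and their function fields are subfields of $\KK_H$.
They are geometrically integral, since $\KK/k$ is regular.

\begin{lemma}\label{alpha}
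There are homomorphisms $\alpha:\Pic(Y)\to\R$, one for each model $Y$, which
are compatible with pullback under the morphisms induced by inclusions of
fields, and which satisfy:
\begin{enumerate}
\item[(i)] $\alpha(D)\ge0$ if $D$ is effective;
\item[(ii)] $\alpha(\OO(1))=\|x\|$ on the model $\bP^1$ of $k(x)$, for
$x\in\KK_H\setminus k$;
\item[(iii)] $\alpha(D)\ge\|s_1/s_0\|$ if $s_0,s_1$ are nonzero sections of $D$;
\item[(iv)] $\alpha(K_Y)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a subfield $k_0\subset k$, finitely generated over $\Qb$, over which
$Y$ and a given divisor $D$ are defined. By resolution of singularities, there
is a morphism $\cY\to S$ of smooth projective varieties over $\Qb$, with
$\Qb(S)=k_0$, whose generic fibre becomes $Y$ over $k$. The inclusion
$\Qb(\cY)\subset\KK$ is represented by a sequence of points $y_n$ of $\cY$
over one number field. Each proper closed subset of $\cY$ is avoided by $y_n$
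for a set of $n$ in the ultrafilter. Extend $D$ to a divisor $\mathcal D$ on
$\cY$, and put
\[
\alpha(D):=\lim h_{\mathcal D}(y_n)/H_n.
\]

This limit is finite because $\Qb(\cY)\subset\KK_H$. It is nonnegative when
$\mathcal D$ is effective. It vanishes on divisors pulled back from $S$,
because $k_0\subset k$. A prime divisor which does not dominate $S$ is a
component of an effective pullback, so the limit vanishes on it too. Hence
$\alpha(D)$ does not depend on the extension $\mathcal D$. Any two choices of
$\cY\to S$ are dominated by a third. So functoriality of heights shows that
$\alpha$ is well defined, additive and compatible with pullback.

Properties (i) and (ii) are now clear. For (iii), we may assume that
$x:=s_1/s_0\notin k$. Pass to a model on which $x$ is a morphism to $\bP^1$.
There the class $D-x^*\OO(1)$ is effective, so (i) and (ii) apply. Finally,
$K_\cY$ extends $K_Y$. Dividing Vojta's inequality on $\cY$ by $H_n$, taking
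the limit, and letting $\epsilon\to0$, we obtain (iv).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}(b)]
For each $m\ge1$, choose $\gamma_m\in G(\KK)$ with $m\gamma_m=\gamma$. The
field $L(\gamma_m)$ is finite over $L$, so it lies in $\KK_H$. Choose a model
$Y_m$ of it on which $\gamma_m$ defines a morphism $g_m:Y_m\to\overline G_k$,
and on which the reduced divisor $D_m:=g_m^{-1}(\partial)$ has normal
crossings. We may assume that there are morphisms $\rho_m:Y_m\to Y_1$. Then
$g_1\circ\rho_m=[m]\circ g_m$, so $\rho_m^*g_1^*\partial=m\,g_m^*\partial$.
With $c:=\alpha(g_1^*\partial)$, this gives
\begin{equation}\label{boundary}
\alpha(D_m)\le\alpha(g_m^*\partial)=c/m.
\end{equation}
By the logarithmic ramification formula, the class
$K_{Y_m}+D_m-\rho_m^*(K_{Y_1}+D_1)$ is effective. Hence
\[
\alpha(K_{Y_1}+D_1)\le\alpha(K_{Y_m})+\alpha(D_m)\le c/m
\]
for every $m$, and so $\alpha(K_{Y_1}+D_1)\le0$.

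By Lemma~\ref{alpha}(iii), the ratio of two nonzero sections of a positive
multiple of $K_{Y_1}+D_1$ always lies in $k$. Since $Y_1\setminus D_1$ is a
resolution of $X_L$, the logarithmic Kodaira dimension of $X_L$ is not
positive. Now apply Theorem~\ref{Kawamata}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}(a)]
Let $F_1$ be the algebraic closure of $F$ in $L$. Then $L=F_1(C)$ for a smooth
projective geometrically connected curve $C$ over $F_1$. We must show that $C$
has genus at most one.

We first show that, for every $\epsilon>0$, there are a finite extension
$F'\subset\KK_H$ of $F_1$ and a model $B$ of $F'$ with
\begin{equation}\label{saturated}
\alpha(K_B)>-\epsilon.
\end{equation}
Construct $Y_m$ and $D_m$ as in the previous proof, starting from the field
$k(\gamma)$. The map $g_m$ is generically finite onto its image. So some wedge
product of invariant $1$-forms pulls back to a nonzero section of
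$K_{Y_m}+D_m$. By \eqref{boundary}, it follows that
$\alpha(K_{Y_m})\ge-c/m$.

Renumber so that $\xi_1,\dots,\xi_t$ is a transcendence basis of $F$ over
$k(\gamma)$, and let $(\xi_{i,j})_j$ be chains in $\KK$ starting from these
elements. Then $\|\xi_{i,j}\|\le2^{-j}\|\xi_i\|$. The field
$k(\gamma_m,\xi_{1,j},\dots,\xi_{t,j})$ has the model
$B_0:=Y_m\times(\bP^1)^t$, and
\[
\alpha(K_{B_0})\ge-\frac cm-2^{1-j}\sum_{i\le t}\|\xi_i\|.
\]
This exceeds $-\epsilon$ for large $m$ and $j$. Let $F'$ be the compositum of
this field with $F_1$, and let $B$ be a model of $F'$ mapping to $B_0$. The map
is generically finite, so $K_B$ is the pullback of $K_{B_0}$ plus an effective
divisor. This proves \eqref{saturated}.

Suppose that $C$ has genus at least two. Lemma~\ref{forms} gives an integer
$\mu\ge1$ and sections $s_0,s_1$ of $\omega_C^{\otimes\mu}$, which do not
depend on $\epsilon$. Their ratio lies in $L\setminus k$, so $\|s_1/s_0\|>0$.
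The field $LF'=F'(C)$ lies in $\KK_H$. Choose a model $Y$ of it with a
morphism $\pi:Y\to B$. By Lemmas~\ref{forms} and~\ref{alpha} and by
\eqref{saturated},
\[
0<\|s_1/s_0\|\le\mu\bigl(\alpha(K_Y)-\alpha(K_B)\bigr)<\mu\epsilon .
\]
This is false for small $\epsilon$.
\end{proof}

\section{Finite automata}\label{automata}

In this section we prove Theorems~\ref{regular} and~\ref{rational}. Fix a
number field $K$ over which all the maps and starting points are defined. There
is a constant $c$ such that
\begin{equation}\label{descent}
h(z)\le\tfrac12h(f(z))+c
\end{equation}
for all $z\in\bP^1(\Qb)$ and all $f$ in the finitely many families under
consideration. By Northcott's theorem, a point therefore has only finitely
many $K$-rational preimages under all words together.

\subsection{Finiteness of the curves}
The following result does not use Vojta's inequality.

\begin{prop}\label{finite}
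Let $\cF$ and $\cG$ be nonspecial families over $K$. Let $C_0,C_1,\dots$ be
irreducible curves in $\bP^1\times\bP^1$, each with infinitely many
$K$-points, whose projections have degrees $p_j,q_j\ge1$. Suppose that
$(f_j,g_j)(C_j)=C_{j-1}$, where $f_j\in\cF\cup\{X\}$ and $g_j\in\cG\cup\{X\}$,
and that $p_j/q_j$ is bounded away from $0$ and $\infty$. Then only finitely
many of the $C_j$ are distinct.
\end{prop}

\begin{proof}
We may delete the steps with $f_j=g_j=X$ and assume that infinitely many steps
remain. Each $C_j$ is defined over $K$, and has genus at most one by Faltings'
theorem. The function fields $M_j=\Qb(x_j,y_j)$ of the $C_j$ form an
increasing sequence, with $x_{j-1}=f_j(x_j)$ and $y_{j-1}=g_j(y_j)$. We have
\begin{equation}\label{degrees}
\frac{p_j\deg f_j}{p_{j-1}}=[M_j:M_{j-1}]=\frac{q_j\deg g_j}{q_{j-1}}.
\end{equation}
Let $d$ be the largest degree in $\cF\cup\cG$. The middle term of
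\eqref{degrees} is at most $\deg f_j\deg g_j$, so $p_j\le dp_{j-1}$.

We claim that $(p_j)$ is bounded. Suppose not. For each $n\ge p_0$, take an
index $j'$ with $p_{j'}>nd^n$, and let $j_n$ be the last index before $j'$ with
$p_{j_n}\le n$. Then
\[
p_{j_n}>n/d\qquad\text{and}\qquad p_{j_n+i}\ge p_{j_n}\quad(0\le i\le n).
\]
In particular $p_{j_n}$ and $q_{j_n}$ both tend to infinity. Pass to a
subsequence along which, for each $i\ge1$, the pair $(f_{j_n+i},g_{j_n+i})$ is
eventually independent of $n$. Let $(u_i,v_i)$ be the composition of the first
$i$ of these limiting pairs. The ratio $\deg u_i/\deg v_i$ is bounded away from
$0$ and $\infty$, by \eqref{degrees}, and $\deg u_i\deg v_i\ge2^i$. So both
degrees tend to infinity.

Put $B:=\max(60,4d)$, and fix $r$ with $\deg u_r>B^2$. For large $n$,
\eqref{degrees} gives $[M_{j_n+r}:M_{j_n}]\ge\deg u_r>B^2$. So one of
$x_{j_n+r}$ and $y_{j_n+r}$ has degree greater than $B$ over $M_{j_n}$. The
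rest of the argument is symmetric, so we may assume that it is $x_{j_n+r}$ for
all $n$.

In an algebraic closure of $\Qb(z_0)$, with $z_0$ transcendental, choose
$z_1,z_2,\dots$ such that the $i$-th limiting first component sends $z_i$ to
$z_{i-1}$. After repetitions are deleted, this is a chain for $\cF$. For each
$n$, embed $\bigcup M_j$ in this algebraic closure so that $x_{j_n+i}$ maps to
$z_i$ for all $i\le i(n)$, where $i(n)\to\infty$. Let $L_n$ be the image of
$M_{j_n}$. Then $[L_n:\Qb(z_0)]\to\infty$. For each $i$ and large $n$, the
field $L_n(z_i)$ embeds in $M_{j_n+i}$, so it has genus at most one. But
$[L_n(z_r):L_n]>B$, contrary to Lemma~\ref{symmetry}. This proves the claim.

So the $C_j$ have bounded bidegree. For some $c_0\ge2c$, the curve $C_0$ has
infinitely many algebraic points with both coordinates of height at most
$c_0$; for instance, take points whose first coordinate is a root of unity. By
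\eqref{descent}, the same holds for every $C_j$, with the same $c_0$. Up to a
scalar, the equation of $C_j$ is the only polynomial of its bidegree which
vanishes at these points. By Cramer's rule, its projective height is bounded
independently of $j$. Since $C_j$ is defined over $K$, Northcott's theorem
completes the proof.
\end{proof}

\begin{remark}
The proposition extends to curves in $(\bP^1)^I$ on which no coordinate is
constant, provided that all ratios of the degrees of the coordinates stay
bounded. Indeed, fix $i_0\in I$. By the proposition, the projections to the
pairs of coordinates $(i_0,i)$ take finitely many values. Each curve is a
component of the one-dimensional set which these projections cut out.
\end{remark}

\subsection{Construction of the automata}

\begin{proof}[Proof of Theorem~\ref{rational}]
We may replace $V$ by a component of the Zariski closure of its intersection
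with $\prod\OO_{\cF_i}(a_i)\times\Gamma$. Then $V$ has the form given in
Theorem~\ref{structure}. This is automatic when $G$ is trivial and
$\dim V\le1$, and Vojta's inequality is not used again. Direct products of
rational sets are rational. The set $W\cap\Gamma$ is a coset of a finitely
generated group, so it is rational. It remains to treat the other factors.

For $Z\subset(\bP^1)^I$, let $R(Z)$ be the set of tuples of words
$(w_i)_{i\in I}$ with $(w_i(a_i))_{i\in I}\in Z$. If $Z$ is a point of $\bP^1$,
then $R(Z)$ is accepted by an automaton whose states are this point and its
finitely many $K$-rational iterated preimages. Taking products and unions, we
see that $R(Z)$ is rational for every finite $Z$.

Call an irreducible curve $C\subset(\bP^1)^I$ \emph{rich} if no coordinate is
constant on it and it contains infinitely many points of
$\prod_{i\in I}\OO_{\cF_i}(a_i)$. For a rich curve $C$, let $i$ be the first
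index for which the $i$-th coordinate has maximal degree on $C$. For
$f\in\cF_i$, let $f^{(i)}$ act by $f$ on the $i$-th coordinate and trivially on
the others; we use the same symbol for the corresponding tuple of words. The
\emph{$f$-successors} of $C$ are the rich components of the preimage of $C$
under $f^{(i)}$. The other components contain only finitely many points of the
product of orbits. Also, only finitely many points of $C$ have $i$-th
coordinate $a_i$. Removing the first letter of $w_i$, when there is one, we
obtain
\begin{equation}\label{system}
R(C)=R_0(C)\cup\bigcup_{f\in\cF_i}\ \bigcup_{C'}f^{(i)}\cdot R(C'),
\end{equation}
where $C'$ runs over the $f$-successors of $C$, and $R_0(C)$ is rational.

Let $\rho(C)$ be the ratio of the largest to the smallest degree of a
coordinate on $C$, and let $d$ be the largest degree of a map in the families.
Passing to an $f$-successor multiplies all the degrees by a common factor, and
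then divides a largest one by $\deg f$. Hence
$\rho(C')\le\max(\rho(C),d)$. By Proposition~\ref{finite} and the remark after
it, every infinite sequence of successors repeats a curve. Each curve has
finitely many successors. So, by K\"onig's lemma, only finitely many curves
can be reached from a given one.

Take these curves as states, with an edge labelled $f^{(i)}$ from $C$ to each
$f$-successor. By \eqref{system} and induction on the total length of the
words, $R(C)$ is the union, over the states $C'$, of the products of $R_0(C')$
on the left by the labels of paths from $C$ to $C'$. This set is rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
Let $\cF_i$ be the family of $i$-th components, and put
$\Sigma:=\prod\OO_{\cF_i}(a_i)$, where $a=(a_1,\dots,a_N)$. This set contains
$\OO_\cA(a)$. For a closed set $Z$, put
$\Lambda(Z):=\{w\in\cA^*:w(a)\in Z\}$. We may assume that $V$ is irreducible
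and that $V\cap\Sigma$ is dense in $V$.

For $\Phi\in\cA$, define the $\Phi$-successors of $V$ to be the components of
the Zariski closure of $\Phi^{-1}(V)\cap\Sigma$. The points of $\Sigma$ are
again dense in these. A word $\Phi w$ lies in $\Lambda(V)$ if and only if
$w\in\Lambda(V')$ for some $\Phi$-successor $V'$. So $\Lambda(V)$ is
recognized by the automaton whose states are the varieties reachable from $V$,
the accepting states being those which contain $a$. We must show that there
are finitely many states.

Let $V_0,V_1,\dots$ be an infinite sequence of successors, with
$\Phi_j(V_j)\subset V_{j-1}$. The maps are finite, so the dimensions are
eventually constant, and from then on $\Phi_j(V_j)=V_{j-1}$. By
Theorem~\ref{structure}, each $V_j$ is a product of a point and some curves.
From that stage on, the partition of the coordinates does not change, because
coordinatewise finite maps preserve constancy and algebraic dependence.

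The constant coordinates take finitely many values, by \eqref{descent}. On
each curve factor, the ratios of the degrees of the coordinates do not change,
because all components of $\Phi_j$ have the same degree. So the curve factors
take finitely many values, by Proposition~\ref{finite} and the remark after
it. Thus the sequence repeats a variety, and K\"onig's lemma completes the
proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cyclic}]
Passing to arithmetic progressions, we may discard the coordinates in which
the starting point is preperiodic. Each special $f_i$ is a quotient of an
\'etale affine self-map of $\bG_m$ or of an elliptic curve, and its starting
point lifts to this group. So we may replace the special coordinates by a
semiabelian variety $G$ with an \'etale affine self-map $\psi$ and a starting
point $\gamma$. The orbit of $\gamma$ lies in a finitely generated group.

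By Theorem~\ref{structure}, it is enough to treat subvarieties $Z\times W$,
where $Z$ lies in the product of the $m$ remaining lines and $W\subset G$. The
times at which the orbit of $\gamma$ lies in $W$ form a finite union of
arithmetic progressions \cite{BGT}. By Theorem~\ref{rational}, the tuples of
times at which the other orbits lie in $Z$ form a rational subset of
$\mathbb Z_{\ge0}^m$. Such a set is semilinear, and so is its intersection with
the diagonal \cite{GS}. That intersection is therefore a finite union of
arithmetic progressions, and the corollary follows.
\end{proof}

\section{Further conjectures}

We conjecture that Theorems~\ref{regular}, \ref{structure} and~\ref{rational}
hold over $\C$. The lemmas of Section~\ref{towers} remain valid over any
algebraically closed field of characteristic zero. The main missing step is a
version of Lemma~\ref{alpha}(iv) over finitely generated fields.

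We also expect Theorem~\ref{regular} to hold for finitely many endomorphisms
of a projective variety which are polarized by one ample line bundle, once the
subquotients that come from algebraic groups are excluded. Our proof uses
fibrations by curves in an essential way, so this seems to need a new idea.

Finally, it would be interesting to avoid Vojta's inequality. A first case is
to show directly that the solutions of $x+y=z$, with $x$, $y$ and $z$ in three
nonspecial orbits, lie on finitely many curves.

\begin{thebibliography}{99}

\bibitem{BGT} J.~P. Bell, D.~Ghioca and T.~J. Tucker, \emph{The dynamical
Mordell-Lang problem for \'etale maps}, Amer. J. Math. \textbf{132} (2010),
1655--1675.

\bibitem{GVF} I.~Ben Yaacov, P.~Destic, E.~Hrushovski and M.~Szachniewicz,
\emph{Globally valued fields: foundations}, preprint, 2024.

\bibitem{CSTZ} P.~Corvaja, V.~Sookdeo, T.~J. Tucker and U.~Zannier,
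\emph{Integral points in two-parameter orbits}, arXiv:1201.1313.

\bibitem{Faltings83} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche
Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{Faltings94} G.~Faltings, \emph{The general case of S.~Lang's
conjecture}, Barsotti Symposium in Algebraic Geometry, Academic Press, 1994,
175--182.

\bibitem{GTZ1} D.~Ghioca, T.~J. Tucker and M.~E. Zieve, \emph{Intersections of
polynomial orbits, and a dynamical Mordell-Lang conjecture}, Invent. Math.
\textbf{171} (2008), 463--483.

\bibitem{GTZ2} D.~Ghioca, T.~J. Tucker and M.~E. Zieve, \emph{Linear relations
between polynomial orbits}, Duke Math. J. \textbf{161} (2012), 1379--1410.

\bibitem{GS} S.~Ginsburg and E.~H. Spanier, \emph{Semigroups, Presburger
formulas, and languages}, Pacific J. Math. \textbf{16} (1966), 285--296.

\bibitem{Kawamata} Y.~Kawamata, \emph{Characterization of abelian varieties},
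Compositio Math. \textbf{43} (1981), 253--276.

\bibitem{Keel} S.~Keel, \emph{Basepoint freeness for nef and big line bundles
in positive characteristic}, Ann. of Math. \textbf{149} (1999), 253--286.

\bibitem{MS} A.~Medvedev and T.~Scanlon, \emph{Invariant varieties for
polynomial dynamical systems}, Ann. of Math. \textbf{179} (2014), 81--177.

\bibitem{Mello} J.~Mello, \emph{On intersections of polynomial semigroups
orbits with plane lines}, Canad. Math. Bull. \textbf{64} (2021).

\bibitem{Milnor} J.~Milnor, \emph{On Latt\`es maps}, Dynamics on the Riemann
Sphere, Eur. Math. Soc., 2006, 9--43.

\bibitem{orbits} \emph{On intersections of orbits of rational functions},
preprint, arXiv:2612.39473.

\bibitem{OpenAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri-Lang},
OpenAI Math Release preprint, December 11, 2026.

\bibitem{Pakovich} F.~Pakovich, \emph{Tame rational functions: decompositions
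of iterates and orbit intersections}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem{Rastegar} A.~Rastegar, \emph{Self-similar fractals and arithmetic
dynamics}, preprint, 2004.

\bibitem{RR} A.~Robinson and P.~Roquette, \emph{On the finiteness theorem of
Siegel and Mahler concerning Diophantine equations}, J. Number Theory
\textbf{7} (1975), 121--176.

\bibitem{Sakarovitch} J.~Sakarovitch, \emph{Elements of Automata Theory},
Cambridge Univ. Press, 2009.

\bibitem{Viehweg} E.~Viehweg, \emph{Canonical divisors and the additivity of
the Kodaira dimension for morphisms of relative dimension one}, Compositio
Math. \textbf{35} (1977), 197--223.

\bibitem{Vojta87} P.~Vojta, \emph{Diophantine Approximations and Value
Distribution Theory}, Lecture Notes in Math. 1239, Springer, 1987.

\bibitem{Vojta96} P.~Vojta, \emph{Integral points on subvarieties of
semiabelian varieties, I}, Invent. Math. \textbf{126} (1996), 133--181.

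\bibitem{Xie} J.~Xie, \emph{The dynamical Mordell-Lang conjecture for
polynomial endomorphisms of the affine plane}, Ast\'erisque \textbf{394}
(2017).

\bibitem{XYZ} J.~Xie, S.~Yang and A.~Zheng, \emph{Dynamical Mordell-Lang
conjecture for split self-maps of affine curve times projective curve},
arXiv:2602.08608.

\bibitem{Zhang} Y.~Zhang, \emph{On dynamical Mordell-Lang conjecture for split
map}, arXiv:2609.07419.

\end{thebibliography}

\end{document}
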